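\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\e}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aent}{\overline{\Gamma}^{*}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title{Capacity Results for Nested Message Sets over Combination Networks with Four or More Public Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source sends a common message to all receivers of a combination network and a private message to some of them. The other $m$ receivers are called public. Saeedi Bidokhti, Prabhakaran and Diggavi found the capacity region for $m\le3$ and any number of private receivers. We find it for $m=4$. It is given by a linear feasibility problem and is achieved by linear codes. It can be strictly larger than the block Markov region of those authors, which we show always contains their pre-encoding region, as they conjectured.

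Four is the largest number for which such a result can hold. We give a network with five public receivers whose capacity region is not a polygon and is not achieved by linear codes. For arbitrary $m$ we characterize the capacity region through the almost entropic functions of $2^m$ variables. Using a theorem of Yashfe, we show that when $m$ is unrestricted no algorithm decides whether a given rate pair lies in the capacity region.
\end{abstract}

\begin{IEEEkeywords}
Combination networks, nested message sets, linear coding, sub-modularity, non-Shannon inequalities
\end{IEEEkeywords}

\section{Introduction}

The capacity region for two nested messages is known for every two-receiver broadcast channel \cite{KM77}. With three receivers it is known only for special classes \cite{NE09}. Combination networks \cite{NY04} allow the effect of many receivers to be studied on a very simple channel, in which each receiver observes a subset of the transmitted symbols without noise. When every subset of receivers has its own message, capacity results are available for three receivers \cite{GT08} and under symmetry assumptions \cite{Tian11,SLC15}.

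Saeedi Bidokhti, Prabhakaran and Diggavi \cite{SPD} considered two nested messages, with $m$ public receivers that want only the common message and any number of private receivers that want both. They found the capacity region for $m\le3$ and achieved it in two ways, by pre-encoding and by block Markov encoding. They conjectured that the block Markov region contains the pre-encoding region for every $m$, and they knew of no network on which it falls short of capacity. Salman and Varanasi recovered the case $m\le2$ from a general inner bound and treated further message sets \cite{SV18,SV20}. They list $m>3$ as open, and we are not aware of later progress on it.

For general networks the problem is known to be hard. Linear codes and Shannon-type inequalities can both be insufficient \cite{DFZ05,DFZ07}. Chan and Grant showed that this happens, and that capacity regions can be non-polyhedral, even with a single source node \cite{CG08}. They also characterized the capacity region for co-located sources implicitly, by almost entropic functions of all messages and edges \cite{CG12}. These hardness results use specially built networks. They do not say what happens in a combination network, where only the source encodes.

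In this paper we prove the following, with no restriction on the number of private receivers.
\begin{itemize}
\item For $m=4$, the capacity region is given by an explicit linear feasibility problem, and linear codes achieve it (Theorem~\ref{thm:four}). The block Markov scheme is not optimal (Example~\ref{ex:four}).
\item For every $m$, the block Markov region contains the pre-encoding region (Theorem~\ref{thm:bm}).
\item For every $m$, the entropic outer bound of \cite{SPD} is tight when it is evaluated over all almost entropic functions (Theorem~\ref{thm:all}).
\item For $m=5$, there is a network whose capacity region has infinitely many extreme points and is not achieved by linear codes (Theorem~\ref{thm:five}).
\item For unrestricted $m$, membership in the capacity region is undecidable (Theorem~\ref{thm:undec}).
\end{itemize}
Thus linear codes are optimal on all networks with $m$ public receivers if and only if $m\le4$. The same threshold decides whether all these capacity regions can be described by finitely many linear constraints.

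\subsection{Communication Setup}

We use the model of \cite{SPD}. The source has a finite set $\e$ of outgoing edges, called \emph{resources}, and each carries one symbol of $\FF_q$ per channel use. Receiver $j$ observes the symbols on a subset $\cA_j\subseteq\e$. Rates and entropies are in base $q$ unless stated otherwise.

The messages $W_1$ and $W_2$ are independent and uniform, with rates $R_1,R_2\ge0$. The public receivers $\cI_1=\{1,\ldots,m\}$ must decode $W_1$. The private receivers, which form a nonempty set $\cI_2$, must decode both messages. The capacity region is the closure of the set of rate pairs for which the error probability can be made to vanish as the block length grows. A code is \emph{linear} if the messages are vectors over $\FF_q$ and the encoder is $\FF_q$-linear. A rate pair is \emph{achieved by linear codes} if it lies in the corresponding closure.

Duplicating a public receiver does not change the capacity region. Positive results for a given $m$ therefore apply to smaller $m$, and counterexamples apply to larger $m$.

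\subsection{Organization of the Paper}

Section~\ref{sec:ideas} presents two examples and Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:linear} and~\ref{sec:nonlinear} give a linear and a nonlinear encoding scheme. Section~\ref{sec:opt} proves that the first is optimal for $m=4$ and the second for all $m$. Section~\ref{sec:five} treats five or more public receivers, and Section~\ref{sec:conclusion} concludes.

\section{Main Ideas at a Glance}
\label{sec:ideas}

A public receiver can decode $W_1$ as long as $W_2$ occupies few enough dimensions of its observation. A private receiver needs $W_2$ to occupy $R_2$ dimensions of its observation. The first example shows a way of meeting both demands that lies outside the regions of \cite{SPD}.

\begin{example}
\label{ex:four}
Take four public receivers and ten resources, one for each pair and one for each triple of public receivers. Each resource is connected to the public receivers in its label. Two private receivers both observe the four triples. In addition, one observes the pairs $12,13,24$ and the other the pairs $14,23,34$.

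Choose four planes in general position in the three-dimensional space of linear forms in a private message of rate $3$. Resource $ij$ carries a nonzero form on the line where planes $i$ and $j$ meet. The triples carry no private information. Then $W_2$ occupies two of the six dimensions seen by a public receiver, and three of the seven seen by a private receiver. Four dimensions remain free at every receiver, so adding generic combinations of $W_1$ achieves $(R_1,R_2)=(4,3)$.

In Section~\ref{sec:bm} we show that the block Markov region of this network satisfies $4R_1+3R_2\le24$. The pair $(4,3)$ violates this bound.
\end{example}

The same four planes underlie the code in \cite[Example 4]{SPD}, on a network where block Markov encoding does equally well. Our main finding for $m=4$ is that this configuration is the only missing ingredient, even against nonlinear codes. The second example perturbs it in a way that a fifth public receiver can exploit.

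\begin{example}
\label{ex:five}
Name the six pairs $a=13$, $b=24$, $c=12$, $d=34$, $k=14$, $l=23$. Let $T_1,T_2,T_3,\xi,\zeta$ be independent random variables in $\mathbb{Z}_M$, with $T_1,T_2,T_3$ uniform. Put
\begin{equation}
\label{eq:U}
\begin{aligned}
U_a&=T_1+\xi, & U_c&=T_1+T_2, & U_k&=T_2,\\
U_b&=T_1+T_2+T_3-\zeta,\qquad & U_d&=T_1+T_3+\xi-\zeta,\qquad & U_l&=T_3 .
\end{aligned}
\end{equation}
When $\xi=\zeta=0$ this is the configuration of Example~\ref{ex:four}. In general,
\begin{equation}
\label{eq:rel}
\begin{aligned}
U_a-U_c+U_k&=U_d-U_b+U_k=\xi,\qquad & U_a-U_b+U_k+U_l&=\zeta+\xi,\\
U_c-U_b+U_l&=U_a-U_d+U_l=\zeta, & U_c-U_d-U_k+U_l&=\zeta-\xi .
\end{aligned}
\end{equation}
If $\xi$ and $\zeta$ are uniform on subgroups, their sum and difference have the same entropy. For other distributions the difference can have more entropy than the sum, a known phenomenon \cite{LP08}. We will connect a fifth public receiver to $a,b,k,l$ and a private receiver to $c,d,k,l$. The former pays for the sum, while the latter gains from the difference.
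\end{example}

\section{Notation}
\label{sec:notation}

For $\cS\subseteq\cI_1$, let $\e_\cS$ be the set of resources whose public receivers are exactly those in $\cS$. For $p\in\cI_2$ let $\e_{\cS,p}=\e_\cS\cap\cA_p$. For a family $\Lambda\subseteq2^{\cI_1}$, the sets $\e_\Lambda$ and $\e_{\Lambda,p}$ are the corresponding unions, and $\Lambda^c=2^{\cI_1}\setminus\Lambda$. Given numbers $\gamma_\cS$, we write $\gamma(\Lambda)=\sum_{\cS\in\Lambda}\gamma_\cS$.

A family is \emph{saturated} (superset saturated in \cite{SPD}) if it contains every superset of each of its members. The empty family is saturated. We write $\cS^\star$ for the family of supersets of $\cS$ and $i^\star$ for $\{i\}^\star$. Thus $\cA_i=\e_{i^\star}$ for $i\in\cI_1$. Also, $x^+=\max(x,0)$.

For a finite set $J$, let $\aent(J)$ be the closure of the set of functions $F\mapsto H(U_j:j\in F)$, where the $U_j$, $j\in J$, are finite-valued random variables. Its members are called \emph{almost entropic}. They are monotone and sub-modular. The set $\aent(J)$ is a convex cone \cite{Yeung08}. It therefore contains all conditional entropy functions and all rank functions of subspaces over finite fields. Conditional entropy and mutual information are defined for almost entropic functions by the usual formulas.

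For $m=4$, let $\sK$ be the set of the six pairs in $\cI_1$, viewed as the edges of a complete graph. Let $\sS_i$ be the \emph{star} formed by the three pairs that contain $i$. For $F\subseteq\sK$ define
\begin{equation}
\label{eq:rho}
\rho(F)=\begin{cases}2&\text{if $F$ is a star,}\\ \min(|F|,3)&\text{otherwise,}\end{cases}
\end{equation}
and put $\rho(\Lambda)=\rho(\Lambda\cap\sK)$.

Over any field $\FF$, let $P_\cS=\{x\in\FF^4:\sum_jx_j=0,\ x_i=0\text{ for }i\in\cS\}$. For a pair $\cS$, this is the line spanned by the difference of the two unit vectors indexed outside $\cS$. Three such lines are dependent exactly when the pairs form a star. For $|\cS|\le1$ the space $P_\cS$ is spanned by the lines of the pairs containing $\cS$, and for $|\cS|\ge3$ it is zero. Hence
\begin{equation}
\label{eq:planes}
\dim\sum_{\cS\in\Lambda}P_\cS=\rho(\Lambda)\qquad\text{for every saturated }\Lambda .
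\end{equation}

\section{Linear Encoding Schemes}
\label{sec:linear}

\subsection{A rank lemma}

We use Rado's theorem in its defect form \cite{Rado42}, \cite[Section 11.2]{Oxley}. Given subspaces $V_1,\ldots,V_N$ of a finite-dimensional space, there are vectors $v_j\in V_j$ whose span has dimension $\min_{J\subseteq\{1,\ldots,N\}}\{\dim\sum_{j\in J}V_j+N-|J|\}$.

\begin{lemma}
\label{lem:rado}
Let $V_\cS$, $\cS\subseteq\cI_1$, be subspaces with $V_\cT\subseteq V_\cS$ whenever $\cT\supseteq\cS$. One can choose $n_\cS$ vectors in each $V_\cS$ so that together they span a space of dimension at least
\[
\min_{\Lambda\ \mathrm{saturated}}\Big\{\dim\sum_{\cS\in\Lambda}V_\cS+\sum_{\cS\in\Lambda^c}n_\cS\Big\}.
\]
\end{lemma}
\begin{proof}
Apply Rado's theorem to the list with $n_\cS$ copies of each $V_\cS$. Given a sublist $J$, let $\Lambda$ be the saturated family generated by the sets that occur in it. The subspaces in $J$ add up to $\sum_{\cS\in\Lambda}V_\cS$, and $J$ omits every copy indexed by $\Lambda^c$.
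\end{proof}

\subsection{Codes from four planes: an achievable rate-region}

\begin{theorem}
\label{thm:linear}
Let $m=4$. The pair $(R_1,R_2)$ is achieved by linear codes if there are real numbers $\gamma_\cS$, $\cS\subseteq\cI_1$, and $t\ge0$ such that $g(\Lambda)=\gamma(\Lambda)+t\rho(\Lambda)$ satisfies the following.
\begin{align}
&\text{Structural constraints:}\nonumber\\
&\qquad g(\Lambda)\ge0\qquad\text{for all saturated }\Lambda,\label{eq:L1}\\
&\qquad R_2=g(2^{\cI_1}).\label{eq:L2}\\
&\text{Constraints at public receivers $i\in\cI_1$:}\nonumber\\
&\qquad R_1+g(i^\star)\le|\cA_i|.\label{eq:L3}\\
&\text{Constraints at private receivers $p\in\cI_2$:}\nonumber\\
&\qquad R_2\le g(\Lambda)+|\e_{\Lambda^c,p}|\qquad\text{for all saturated }\Lambda,\label{eq:L4}\\
&\qquad R_1+R_2\le|\cA_p|.\label{eq:L5}
\end{align}
The same holds for every $m$ with $t=0$, that is, with $g=\gamma$.
\end{theorem}

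\begin{proof}
The constraints define a rational polyhedron, so it is enough to treat rational solutions. Choose $n$ that clears all denominators, and write $n\gamma_\cS=\alpha_\cS-\beta_\cS$ with nonnegative integers $\alpha_\cS,\beta_\cS$. We send $n$ symbols of a large extension field $\FF$ of $\FF_q$ on each resource. Define
\[
V_\cS=\bigoplus_{\cT\supseteq\cS}\FF^{\alpha_\cT}\oplus P_\cS^{\,nt}\ \subseteq\ V:=V_\emptyset ,
\]
where the last summand is absent if $t=0$. By \eqref{eq:planes}, $\dim\sum_{\cS\in\Lambda}V_\cS=ng(\Lambda)+\beta(\Lambda)$ for saturated $\Lambda$. With $b=\beta(2^{\cI_1})$, \eqref{eq:L2} gives $\dim V=nR_2+b$.

In each $V_\cS$ we choose $\beta_\cS$ \emph{relation vectors}, and $n$ further vectors for every resource in $\e_\cS$. By Lemma~\ref{lem:rado} and \eqref{eq:L1}, the $b$ relation vectors can be made independent. By Lemma~\ref{lem:rado} and \eqref{eq:L4}, for each $p\in\cI_2$ the relation vectors and the vectors of $\cA_p$ can be made to span $V$. Each of these properties follows from the non-vanishing of a nonzero polynomial whose degree does not depend on $\FF$. For large $\FF$ they can thus be met simultaneously.

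Let $N$ be the span of the relation vectors. The space $V/N$ has dimension $nR_2$, and we identify it with the linear forms in $W_2\in\FF^{nR_2}$. The images of the resource vectors are then the rows of a matrix $\mathbf T$. Let $\mathbf T_j$ consist of the $n|\cA_j|$ rows seen by receiver $j$.

For private $p$ we have $\rank\mathbf T_p=nR_2$. For public $i$, the rows of $\mathbf T_i$ come from $V_{\{i\}}$, which contains $\beta(i^\star)$ independent relation vectors. Hence $\rank\mathbf T_i\le ng(i^\star)$. By \eqref{eq:L3} and \eqref{eq:L5}, the column space of every $\mathbf T_j$ has codimension at least $nR_1$.

The source sends $\mathbf BW_1+\mathbf TW_2$. For large $\FF$ we can choose $\mathbf B$ so that, for every $j$, the $nR_1$ columns of its submatrix $\mathbf B_j$ are independent modulo the column space of $\mathbf T_j$. Every receiver then recovers $W_1$, and every private receiver goes on to recover $W_2$.
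\end{proof}

\subsection{The block Markov region}
\label{sec:bm}

Let $\mathcal R_0$ be the region defined by \eqref{eq:L1}--\eqref{eq:L5} with $g=\gamma$. In our notation, the pre-encoding region \cite[Theorem 1]{SPD} is obtained by replacing \eqref{eq:L1} with $\gamma_\cS\ge0$ for all $\cS\ne\emptyset$. It is therefore contained in $\mathcal R_0$. The block Markov region \cite[Theorem 2]{SPD} is obtained by keeping \eqref{eq:L1}--\eqref{eq:L5} and adding
\begin{equation}
\label{eq:extra}
\gamma(\Delta)\le|\e_\Delta|\qquad\text{for }\Delta=i^\star\setminus\Lambda_0,\quad i\in\cI_1,\quad\Lambda_0\subseteq i^\star\text{ saturated}.
\end{equation}

\begin{theorem}
\label{thm:bm}
For every $m$, the block Markov region equals $\mathcal R_0$. In particular, it contains the pre-encoding region.
\end{theorem}

\begin{proof}
Fix $(R_1,R_2)\in\mathcal R_0$. The feasible $\gamma$ form a polyhedron on which $\sum_j\gamma(j^\star)\ge0$, so some feasible $\gamma$ minimizes this sum. Suppose that it violates \eqref{eq:extra} for some $i$ and $\Delta$.

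For each $\cS\in\Delta$, transfer the (possibly negative) amount $\gamma_\cS-|\e_\cS|$ from $\cS$ to $\cS\setminus\{i\}$. Call the result $\gamma'$. The total is unchanged, so \eqref{eq:L2} still holds. For saturated $\Lambda$, let
\[
\Theta=\{\cS\in\Delta\cap\Lambda:\ \cS\setminus\{i\}\notin\Lambda\}.
\]
Then $\gamma'(\Lambda)=\gamma(\Lambda\setminus\Theta)+|\e_\Theta|$.

We claim that $\Lambda\setminus\Theta$ is saturated. Let $\cS\in\Theta$, and let $\cT\subseteq\cS$ belong to $\Lambda$. Since $\cS\setminus\{i\}\notin\Lambda$, we have $i\in\cT$ and $\cT\setminus\{i\}\notin\Lambda$. Since $\cS\notin\Lambda_0$, we have $\cT\notin\Lambda_0$. Thus $\cT\in\Theta$, which proves the claim.

It follows that $\gamma'(\Lambda)\ge0$ and
\[
\gamma'(\Lambda)+|\e_{\Lambda^c,p}|\ \ge\ \gamma(\Lambda\setminus\Theta)+|\e_{(\Lambda\setminus\Theta)^c,p}|\ \ge\ R_2 .
\]
For $\Lambda=j^\star$ with $j\ne i$ we have $\Theta=\emptyset$, so $\gamma'(j^\star)=\gamma(j^\star)$. For $\Lambda=i^\star$ we have $\Theta=\Delta$, so $\gamma'(i^\star)<\gamma(i^\star)$. Hence $\gamma'$ is feasible and has a smaller sum, a contradiction.
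\end{proof}

We can now complete Example~\ref{ex:four}. Let $\Lambda_1$ and $\Lambda_2$ be the saturated families generated by $\{12,13,24\}$ and $\{14,23,34\}$. Let $\Lambda_3$ consist of all nonempty sets, and let $\Lambda_4=\{\cI_1\}$. These four families appear in \cite[Section VI-B]{SPD} as an obstacle to extending the converse given there.

For each $r\le3$, some private receiver has no resource outside $\e_{\Lambda_r}$, so \eqref{eq:L4} gives $R_2\le\gamma(\Lambda_r)$. Also $\gamma(\Lambda_4)\ge0$. Every set $\cS$ lies in exactly $|\cS|$ of the four families. Therefore, in $\mathcal R_0$,
\[
3R_2\le\sum_{r=1}^4\gamma(\Lambda_r)=\sum_{i=1}^4\gamma(i^\star)\le4(6-R_1).
\]
The pair $(4,3)$ violates this inequality, but it satisfies Theorem~\ref{thm:linear} with $\gamma=0$ and $t=1$.

\section{A Nonlinear Encoding Scheme}
\label{sec:nonlinear}

We now replace the subspaces $V_\cS$ by arbitrary random variables.

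\begin{theorem}
\label{thm:nonlinear}
For every $m$, the pair $(R_1,R_2)$ lies in the capacity region if \eqref{eq:L3}--\eqref{eq:L5} hold for some $g\in\aent(2^{\cI_1})$.
\end{theorem}

\begin{proof}
Fix $\eta>0$, and take random variables $U_\cS$, $\cS\subseteq\cI_1$, whose joint entropies are within $\eta$ of $g$. Let $W_j$ take $M_j=\max(1,\lfloor q^{n(R_j-3\eta)}\rfloor)$ values, $j=1,2$.

For each $w_2$, independently draw an i.i.d.\ sequence $u^n(w_2)$ of copies of $(U_\cS)_\cS$. For each resource $e$, draw independent, uniformly random functions $c_e$ and $\varphi_e$ with values in $\FF_q^n$. A resource $e\in\e_\cS$ carries
\[
c_e(w_1)+\varphi_e\big(u^n_{\cS^\star}(w_2)\big).
\]
Call $u_\Lambda^n$ \emph{typical} if its probability lies between $q^{-n(g(\Lambda)+2\eta)}$ and $q^{-n(g(\Lambda)-2\eta)}$. With probability tending to one, the transmitted $u^n_\Lambda(W_2)$ is typical for every $\Lambda$. We bound the remaining error events on average over the code.

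\emph{Public receiver $i$.} It looks for a value $w_1'$ that, together with some typical $u^n_{i^\star}$, explains its observation. There are at most $q^{n(g(i^\star)+2\eta)}$ typical sequences. For $w_1'\ne W_1$, the vector $(c_e(w_1'))_{e\in\cA_i}$ is uniform and independent of the observation and of the $\varphi_e$. By \eqref{eq:L3}, the probability that some wrong value fits is at most
\[
(M_1-1)\,q^{n(g(i^\star)+2\eta-|\cA_i|)}\le q^{-n\eta}.
\]

\emph{Private receiver $p$.} It looks for a pair $(w_1',w_2')$ that explains its observation. By \eqref{eq:L5}, some pair with $w_1'\ne W_1$ fits with probability at most $(M_1-1)M_2\,q^{-n|\cA_p|}\le q^{-3n\eta}$.

Now let $w_1'=W_1$ and $w_2'\ne W_2$. The sets $\cS$ with $u^n_{\cS^\star}(w_2')=u^n_{\cS^\star}(W_2)$ form a saturated family. This family equals a given $\Lambda$ with probability at most $q^{-n(g(\Lambda)-2\eta)}$. In that case the two codewords agree on $\e_{\Lambda^c,p}$ with probability $q^{-n|\e_{\Lambda^c,p}|}$. By \eqref{eq:L4} and a union bound over $w_2'$, each $\Lambda$ contributes at most $q^{-n\eta}$.

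Thus the error probability tends to zero. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Optimality Results}
\label{sec:opt}

\begin{theorem}
\label{thm:four}
For four public receivers and any number of private receivers, the capacity region is the region of Theorem~\ref{thm:linear}. In particular, linear codes achieve it.
\end{theorem}

For general $m$, partition the resources into a set $J$ of \emph{bundles}, so that all resources of a bundle are connected to the same receivers. Single resources are allowed as bundles. Let $N_j$ be the size of bundle $j$, and identify each set $\cA_i$ with the set of its bundles when it is the argument of a function on $2^J$.

\begin{theorem}
\label{thm:all}
For every combination network and every partition into bundles, the following are equivalent.
\begin{enumerate}
\item[(i)] $(R_1,R_2)$ lies in the capacity region.
\item[(ii)] Inequality \eqref{eq:L5} holds, and some $h\in\aent(J)$ satisfies
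\begin{equation}
\label{eq:bundle}
h(j)\le N_j\ \ (j\in J),\qquad h(\cA_i)\le|\cA_i|-R_1\ \ (i\in\cI_1),\qquad h(\cA_p)\ge R_2\ \ (p\in\cI_2).
\end{equation}
\item[(iii)] Inequalities \eqref{eq:L3}--\eqref{eq:L5} hold for some $g\in\aent(2^{\cI_1})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:all} is a streamlined form, for combination networks, of the characterization of Chan and Grant \cite[Theorem 3.1]{CG12}. Here the messages have been eliminated, and in (iii) the number of variables depends only on $m$. The constraints in (iii) are those of the outer bound in \cite[Section VI-B]{SPD}.
\end{remark}

\subsection{The outer bound and the proof of Theorem \ref{thm:all}}
\label{sec:outer}

Theorem~\ref{thm:nonlinear} shows that (iii) implies (i).

To see that (i) implies (ii), take codes with vanishing error probability. Let $X_F^n$ denote the symbols sent on the bundles in $F$, and put $h_n(F)=\frac1nH(X_F^n|W_1)$. Then $h_n\in\aent(J)$ and $h_n(j)\le N_j$. Fano's inequality gives \eqref{eq:L5} and
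\begin{align*}
nR_1&\le I(W_1;X^n_{\cA_i})+o(n)\le n|\cA_i|-nh_n(\cA_i)+o(n),\\
nR_2&\le I(W_2;X^n_{\cA_p}|W_1)+o(n)\le nh_n(\cA_p)+o(n).
\end{align*}
A subsequential limit of $h_n$ satisfies \eqref{eq:bundle}. By compactness, the set of pairs satisfying (ii) is closed.

Finally, given (ii), let $g(\Lambda)$ be the value of $h$ on the bundles contained in $\e_\Lambda$. Then $g\in\aent(2^{\cI_1})$ and \eqref{eq:L3} holds. Sub-additivity and monotonicity give $R_2\le h(\cA_p)\le g(\Lambda)+|\e_{\Lambda^c,p}|$, which is \eqref{eq:L4}. \hfill$\square$

\subsection{Sub-modularity lemmas and the proof of Theorem \ref{thm:four}}

Let $m=4$. We show that every sub-modular function lies below a function $\gamma+t\rho$ that agrees with it at the four public receivers. The core is a statement about the six edges of $\sK$, proved in Appendix~\ref{app:K4}. A function on $2^{\sK}$ is \emph{affine} if it has the form $\mu(F)=\mu_0+\sum_{e\in F}\mu_e$.

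\begin{lemma}
\label{lem:K4}
For every sub-modular $f:2^{\sK}\to\mathbb R$ there are an affine function $\mu$ and numbers $x_i,y_i,t\ge0$ such that
\begin{equation}
\label{eq:K4}
f(F)\le\mu(F)+t\rho(F)-\sum_{i:\,\sS_i\subseteq F}x_i-\sum_{i:\,F\subseteq\sS_i}y_i\qquad\text{for all }F\subseteq\sK,
\end{equation}
with equality when $F$ is a star.
\end{lemma}

\begin{lemma}
\label{lem:dom}
Let $h$ be a sub-modular function on the saturated families $\Lambda\ne2^{\cI_1}$ that vanishes on the empty family. There are numbers $\gamma_\cS$, $\cS\ne\emptyset$, and $t\ge0$ such that $h(\Lambda)\le\gamma(\Lambda)+t\rho(\Lambda)$ for all these families, with equality for $\Lambda=1^\star,\ldots,4^\star$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the family of sets of size at least three, and put $f(F)=h(F\cup\Omega)$ for $F\subseteq\sK$. Then $f$ is sub-modular. Write $\bar\imath=\cI_1\setminus\{i\}$, and define
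\[
\Theta_i=i^\star\cup\{\bar\imath\},\qquad\psi_i=h(\Theta_i)-h(i^\star),\qquad\phi_i=h(\Theta_i)-f(\sS_i).
\]
Let $\Lambda\ne2^{\cI_1}$ be nonempty and saturated, and let $F=\Lambda\cap\sK$. We transform $\Lambda$ into $F\cup\Omega$ through saturated families.

First add the missing triples one at a time. A saturated family that lacks $\bar\imath$ is contained in $i^\star$. By sub-modularity, adding $\bar\imath$ to it raises $h$ by at least $\psi_i$.

Then delete the singletons one at a time. A saturated family that contains $\{i\}$ and all triples contains $\Theta_i$. Deleting $\{i\}$ from $\Theta_i$ leaves $\sS_i\cup\Omega$, so by sub-modularity deleting $\{i\}$ from the larger family lowers $h$ by at most $\phi_i$. Altogether,
\begin{equation}
\label{eq:reduce}
h(\Lambda)\le f(F)+\sum_{i:\,\{i\}\in\Lambda}\phi_i-\sum_{i:\,\bar\imath\notin\Lambda}\psi_i ,
\end{equation}
with equality for $\Lambda=i^\star$.

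Apply Lemma~\ref{lem:K4} to $f$. If $\{i\}\in\Lambda$ then $\sS_i\subseteq F$, and if $\bar\imath\notin\Lambda$ then $F\subseteq\sS_i$. Since $x_i,y_i\ge0$, \eqref{eq:K4} and \eqref{eq:reduce} give
\[
h(\Lambda)\le\mu(F)+t\rho(\Lambda)+\sum_{i:\,\{i\}\in\Lambda}(\phi_i-x_i)-\sum_{i:\,\bar\imath\notin\Lambda}(\psi_i+y_i),
\]
again with equality for $\Lambda=i^\star$. The right side equals $\gamma(\Lambda)+t\rho(\Lambda)$ if we set
\[
\gamma_{\{i\}}=\phi_i-x_i,\qquad\gamma_e=\mu_e\ \ (e\in\sK),\qquad\gamma_{\bar\imath}=\psi_i+y_i,\qquad\gamma_{\cI_1}=\mu_0-\sum_i(\psi_i+y_i).
\]
On the empty family both sides of the claimed inequality are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Achievability is Theorem~\ref{thm:linear}. Conversely, let $(R_1,R_2)$ lie in the capacity region. By Theorem~\ref{thm:all}, some nonnegative sub-modular function $h$ satisfies \eqref{eq:L3}--\eqref{eq:L5} in place of $g$. Take $\gamma$ and $t$ from Lemma~\ref{lem:dom}. The parameter $\gamma_\emptyset$ affects only the family $2^{\cI_1}$, and we choose it so that $g=\gamma+t\rho$ satisfies \eqref{eq:L2}.

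For that family, \eqref{eq:L1} and \eqref{eq:L4} are immediate. For all other families they follow from $g\ge h\ge0$. Finally, \eqref{eq:L3} holds because $g(i^\star)=h(i^\star)$.
\end{proof}

\begin{remark}
The four planes form one of the indecomposable quadruples of subspaces classified by Gelfand and Ponomarev \cite{GP70}. That classification suggested the form of Theorem~\ref{thm:four}, but the proof uses only sub-modularity. The four subspace problem also arises in Sun's work on distributed linear computation \cite{Sun26}.
\end{remark}

\section{Five or More Public Receivers}
\label{sec:five}

\subsection{A capacity region that is not a polygon}

Consider a network with $19$ resources, grouped in bundles $a,b,k,l$ of size $2$, bundles $c,d,o'$ of size $3$, and bundles $z,o$ of size $1$. Its five public and seven private receivers are listed in Table~\ref{tab:net}. The bundles $a,b,c,d,k,l$ correspond to pairs as in Example~\ref{ex:five}, so $\rho$ is defined on sets of them.

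\begin{table}[ht]
\centering
\caption{A network with five public receivers. The set $F$ is the part of $\cA_j$ in $\{a,b,c,d,k,l\}$. The last row shows what the variables \eqref{eq:U} indexed by $F$ reveal about $(\xi,\zeta)$.}
\label{tab:net}
\begin{tabular}{l|ccccc|ccccccc}
 &\multicolumn{5}{c|}{public}&\multicolumn{7}{c}{private}\\
receiver $j$&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
$F$&$ack$&$bcl$&$adl$&$bdk$&$abkl$&$abckl$&$abdkl$&$cd$&$cdkl$&$abcl$&$abck$&$adkl$\\
other bundles&&&&&$z$&&&$o,o'$&$o$&$o$&$o$&$o$\\
$|\cA_j|$&7&7&7&7&9&11&11&10&11&10&10&10\\\hline
$\rho(F)$&2&2&2&2&3&3&3&2&3&3&3&3\\
revealed&$\xi$&$\zeta$&$\zeta$&$\xi$&$\zeta+\xi$&$\xi,\zeta$&$\xi,\zeta$&--&$\zeta-\xi$&$\zeta$&$\xi$&$\zeta$
\end{tabular}
\end{table}

\begin{theorem}
\label{thm:five}
Let $\mathcal C$ be the capacity region of the network in Table~\ref{tab:net}.
\begin{enumerate}
\item[(a)] Every pair in $\mathcal C$ satisfies, for all integers $s\ge1$,
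\begin{equation}
\label{eq:family}
s\,(7R_1+5R_2-54)\le2+2s^2(32-4R_1-3R_2).
\end{equation}
\item[(b)] Every pair achieved by linear codes satisfies $7R_1+5R_2\le54$.
\item[(c)] The pair $(2,8)$ lies in $\mathcal C$. Moreover, there are arbitrarily small $\kappa\ge0$ such that $(2+(3-\kappa)\tau,\ 8-4\tau)\in\mathcal C$ for some $\tau=\tau(\kappa)>0$.
\end{enumerate}
Consequently, $\mathcal C$ is not a polygon, and linear codes do not achieve it.
\end{theorem}

The proof needs two lemmas. For $h\in\aent(J)$, elements $a,b,c,d\in J$ and $Z\subseteq J$, define the Ingleton expression
\begin{align}
\square&=I(a;b|cZ)+I(a;b|dZ)+I(c;d|Z)-I(a;b|Z)\nonumber\\
&=h(abZ)+h(acZ)+h(adZ)+h(bcZ)+h(bdZ)-h(aZ)-h(bZ)-h(cdZ)-h(abcZ)-h(abdZ).\label{eq:ing}
\end{align}
Ingleton's inequality \cite{Ing71} states that $\square\ge0$ when $h$ is the rank function of a family of subspaces. (Conditioning on $Z$ amounts to passing to a quotient space.)

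The first lemma is a slightly weakened form of a family of inequalities due to Mat\'u\v s \cite{Matus07}. Its case $s=1$ is the Zhang--Yeung inequality \cite{ZY98}. Appendix~\ref{app:matus} contains a proof for completeness.

\begin{lemma}
\label{lem:matus}
For every almost entropic function and every integer $s\ge1$,
\[
s\,\square+I(a;c|bZ)+s^2\big[I(a;b|cZ)+I(b;c|aZ)\big]\ge0 .
\]
\end{lemma}

The second lemma is proved in Appendix~\ref{app:sum}.

\begin{lemma}
\label{lem:sum}
There are independent $\xi,\zeta$ in groups $\mathbb Z_M$, with $H(\xi)\le H(\zeta)$, for which
\[
\varepsilon=H(\zeta+\xi)-H(\zeta)\ge0,\qquad\delta=H(\zeta-\xi)-H(\zeta)>0,
\]
and $\varepsilon/\delta$ is arbitrarily small.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
\emph{Parts (a) and (b).} Take $h$ as in \eqref{eq:bundle}. Since $h(o)\le1$ and $h(o')\le3$,
\begin{gather*}
h(ack),\,h(bcl),\,h(adl),\,h(bdk)\le7-R_1,\qquad h(abkl)\le9-R_1,\\
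h(abckl),\,h(abdkl)\ge R_2,\qquad h(cd)\ge R_2-4,\qquad h(cdkl),\,h(abcl),\,h(abck),\,h(adkl)\ge R_2-1.
\end{gather*}
Because conditioning reduces entropy, each of the three quantities
\[
h(a)\ge h(abcl)-h(bcl),\qquad h(b)\ge h(abck)-h(ack),\qquad h(k|a)\ge h(adkl)-h(adl)
\]
is at least $R_1+R_2-8$.

Put $Z=\{k,l\}$. We bound the terms of Lemma~\ref{lem:matus} in turn. First, $I(a;c|bZ)\le h(a)\le2$. Second,
\begin{align*}
I(a;b|cZ)&\le I(ak;bl|c)+I(al;bk|d)+I(c;d)\\
&=h(ack)+h(bcl)+h(adl)+h(bdk)-h(abckl)-h(abdkl)-h(cd)\\
&\le32-4R_1-3R_2 .
\end{align*}
Third, since $h(c|aZ)\le h(c|ak)$,
\begin{align*}
I(b;c|aZ)&\le h(abkl)+h(ack)-h(a)-h(k|a)-h(abckl)\\
&\le32-4R_1-3R_2 .
\end{align*}
Finally, using $h(aZ)\le h(ak)+h(al)-h(a)$,
\[
h(acZ)+h(adZ)-h(aZ)\le h(c|ak)+h(d|al)+h(aZ)\le h(ack)+h(adl)-h(a).
\]
In the same way, $h(bcZ)+h(bdZ)-h(bZ)\le h(bcl)+h(bdk)-h(b)$. Substituting in \eqref{eq:ing},
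\[
\square\le(9-R_1)+4(7-R_1)-2(R_1+R_2-8)-(R_2-1)-2R_2=54-7R_1-5R_2 .
\]
Lemma~\ref{lem:matus} now gives (a). For linear codes, the functions $nh_n$ of Section~\ref{sec:outer} are rank functions. Their normalized limit $h$ thus has $\square\ge0$, which gives (b).

\emph{Part (c).} We construct almost entropic functions $h$ on $\{a,b,c,d,k,l\}$. We always extend them by a constant on $z$ and by independent uniform symbols on $o$ and $o'$. By Theorem~\ref{thm:all}, it then suffices to check $R_1+R_2\le10$, the bounds on single bundles, and the twelve inequalities displayed at the start of the proof. The function $h(F)=\rho(F)+|F|$ meets these conditions for $(2,8)$.

Next take $\xi,\zeta$ from Lemma~\ref{lem:sum}, put $\lambda=\log_qM$, and let $h_0$ be the entropy function of the variables \eqref{eq:U}. In each of the twelve sets $F$ of Table~\ref{tab:net}, some $\rho(F)$ variables are jointly uniform and independent of $(\xi,\zeta)$. By \eqref{eq:rel}, given these, the remaining variables are equivalent to the entry in the last row. Hence, on these twelve sets,
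\[
h_0(F)=\big(\lambda-H(\xi)\big)\rho(F)+H(\xi)\,|F\setminus\{l\}|+H(\zeta)\one[l\in F]+\varepsilon\one[F=abkl]+\delta\one[F=cdkl].
\]
Let $\theta=1/(2\lambda)$ and $\tau=\theta\delta$, so that $0<\tau\le1/2$. For all $F\subseteq\{a,b,c,d,k,l\}$ define
\[
h(F)=\theta h_0(F)+\big(\tfrac12-\tau+\theta H(\xi)\big)\rho(F)+\sum_{j\in F}\omega_j ,
\]
where
\[
\omega_a=\omega_b=\omega_k=1-\theta H(\xi),\qquad\omega_c=\omega_d=1-\tau-\theta H(\xi),\qquad\omega_l=1-\theta H(\zeta).
\]
All coefficients are nonnegative, so $h$ is almost entropic. Since $h_0(j)=\lambda$ and $H(\xi)\le H(\zeta)$, we have $h(j)\le2$ for every bundle $j$. On the twelve sets,
\[
h(F)=(1-\tau)\rho(F)+|F|-\tau|F\cap\{c,d\}|+\theta\varepsilon\one[F=abkl]+\tau\one[F=cdkl].
\]
This equals $5-3\tau$ for receivers $1$ to $4$ and $7-3\tau+\theta\varepsilon$ for receiver $5$. It equals $8-4\tau$ for receivers $6$ and $7$, $4-4\tau$ for receiver $8$, and $7-4\tau$ for receivers $9$ to $12$. With $\kappa=\varepsilon/\delta\le3$, all conditions therefore hold for
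\[
R_1=2+3\tau-\theta\varepsilon=2+(3-\kappa)\tau,\qquad R_2=8-4\tau .
\]

\emph{Consequences.} The pairs in (c) have $7R_1+5R_2=54+(1-7\kappa)\tau$. For $\kappa<1/7$ they are out of reach of linear codes, by (b).

If the convex set $\mathcal C$ were a polygon, its cone of feasible directions at $(2,8)$ would be closed. By (c), this cone would contain $(3,-4)$. Then $(2+3\tau,8-4\tau)\in\mathcal C$ for some $\tau>0$, and \eqref{eq:family} would give $s\tau\le2$ for all $s$. This is impossible.
\end{proof}

\begin{remark}
A projection of a polyhedron is a polyhedron. Hence no finite linear feasibility problem describes $\mathcal C$, however many auxiliary parameters it uses. In particular, the outer bound given by Shannon-type inequalities is not tight for $m=5$. The closing tangency argument follows the proof that the almost entropic cone is not polyhedral \cite{Matus07,KR13}.
\end{remark}

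\subsection{Undecidability}

Yashfe \cite{Yashfe25} proved that no algorithm decides, given $n$ and an integer-valued function $v$ on the subsets of $\{1,\ldots,n\}$, whether $v$ is almost entropic. Chan and Grant \cite{CG08} encode such a function in a network. We do the same within the class of combination networks.

\begin{theorem}
\label{thm:undec}
No algorithm decides, given a combination network and two integers $R_1,R_2$, whether $(R_1,R_2)$ lies in the capacity region.
\end{theorem}

\begin{proof}
Let $v$ be given. We may assume that $v(\emptyset)=0$, that $v$ is monotone, and that $r=v(\{1,\ldots,n\})\ge1$, since the other cases are trivial to decide. Put $R_1=nr$ and $R_2=r$.

Create bundles $1,\ldots,n$ of size $r$ and a bundle $0$ of size $R_1$. One public receiver observes bundle $0$ alone. For each nonempty $F\subseteq\{1,\ldots,n\}$, add two receivers:
\begin{itemize}
\item a public receiver that observes the bundles in $F$ and $R_1+v(F)-r|F|$ resources of its own;
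\item a private receiver that observes bundle $0$, the bundles in $F$, and $r-v(F)$ resources of its own.
\end{itemize}
These counts are nonnegative, and \eqref{eq:L5} holds.

Suppose that $h$ satisfies \eqref{eq:bundle}. The public receivers force $h(\{0\})=0$ and $h(F)\le v(F)$. The private receivers then force $r\le h(F)+r-v(F)$. So $v$ is a restriction of $h$, and it is almost entropic.

Conversely, suppose that $v$ is almost entropic. Extend it by independent uniform symbols on the private receivers' own resources, and by constants on the other new bundles. The extension satisfies \eqref{eq:bundle}.

By Theorem~\ref{thm:all}, $(R_1,R_2)$ lies in the capacity region if and only if $v$ is almost entropic. Yashfe's theorem completes the proof.
\end{proof}

\section{Conclusion}
\label{conclusion}\label{sec:conclusion}

With at most four public receivers, the capacity region for two nested messages is a polygon, and linear codes achieve it. Going from three receivers to four adds one parameter to the feasibility problem, the weight of a configuration of four planes. With five public receivers, both polyhedrality and the optimality of linear codes fail. For any number of public receivers the region is determined by the almost entropic cone, and in general membership in it is undecidable.

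The reduction in Theorem~\ref{thm:undec} uses $2^n$ public receivers. We do not know whether membership is undecidable for some fixed $m\ge5$. We also have not determined the exact boundary of the region in Theorem~\ref{thm:five}.

\appendices

\section{Proof of Lemma \ref{lem:K4}}
\label{app:K4}

Throughout, $(i,j,k,l)$ denotes an arbitrary permutation of $(1,2,3,4)$. Let $\mu'$ be the affine function that agrees with $f$ on sets of size at most one, and put $\nu=\mu'-f$. Then $\nu$ is super-modular and vanishes on sets of size at most one. It is therefore nonnegative and nondecreasing, and
\begin{equation}
\label{eq:superadd}
\nu(F\cup F')\ge\nu(F)+\nu(F')\qquad\text{whenever }|F\cap F'|\le1 .
\end{equation}
Write $\nu_i=\nu(\sS_i)$, $\sigma=\sum_i\nu_i$ and $D=\nu(\sK)$. Define
\[
u=(\sigma-D)^+,\qquad w=(3u-\sigma)^+,\qquad v_i=(u-\nu_i)^+ ,
\]
and set
\[
x_i=\nu_i+v_i-u,\qquad y_i=v_i-w,\qquad t=u+w-\sum_iv_i .
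\]

\emph{Step 1: consequences of super-modularity.} Since $\sK\setminus\{kl\}=\sS_i\cup\sS_j$, \eqref{eq:superadd} gives
\[
D\ge\nu(\sK\setminus\{kl\})\ge\nu_i+\nu_j .
\]
It follows that $\sigma-D\le\nu_k+\nu_l$, and so
\begin{equation}
\label{eq:a1}
u\le\nu_k+\nu_l .
\end{equation}
The sets $\sS_i\cup\sS_j$ and $\sS_k$ have union $\sK$ and intersection $\{ik,jk\}$. Hence $\nu(\{ik,jk\})\ge\sigma-\nu_l-D$. As $\nu\ge0$, this gives
\begin{equation}
\label{eq:a2}
\nu(\{ik,jk\})\ge v_l .
\end{equation}
Marginal values of $\nu$ are largest at $\sK$. For every $F$ we thus have
\[
\nu(F)\ge D-\sum_{e\notin F}\big(D-\nu(\sK\setminus\{e\})\big)\ge D-\sum_{kl\notin F}(D-\nu_i-\nu_j),
\]
where $ij$ denotes the pair complementary to $kl$. The right side equals $\sigma-D$ for a four-cycle, $2\sigma-3D$ for a perfect matching, and $\sigma+2\nu_l-2D$ for the star $\sS_l$. Using $\nu\ge0$ again, we obtain
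\begin{equation}
\label{eq:a3}
\nu(\text{four-cycle})\ge u,\qquad\nu(\text{perfect matching})\ge w,\qquad2u\le\sigma-\nu_l .
\end{equation}

\emph{Step 2: the parameters are nonnegative.} Clearly $x_i\ge0$. If $w=0$, then $y_i\ge0$. If $w>0$, the last inequality in \eqref{eq:a3} gives $w=3u-\sigma\le u-\nu_i\le v_i$, so again $y_i\ge0$.

Let $L=\{i:v_i>0\}$, so that $\sum_iv_i=|L|u-\sum_{i\in L}\nu_i$. This is at most $u$ when $|L|\le3$: trivially for $|L|\le1$, by \eqref{eq:a1} for $|L|=2$, and by \eqref{eq:a3} for $|L|=3$. For $|L|=4$ it equals $4u-\sigma\le u+w$. Hence $t\ge0$.

\emph{Step 3: comparison.} Define
\[
N(F)=w\,(|F|-1)+\sum_iy_i\,\big(|F\setminus\sS_i|-1\big)^++\sum_ix_i\,\one[\sS_i\subseteq F]+t\,\big(|F|-\rho(F)\big).
\]
Since $(|F\setminus\sS_i|-1)^+=|F\setminus\sS_i|-1+\one[F\subseteq\sS_i]$, the function $\mu'-N$ has the form of the right side of \eqref{eq:K4}. It remains to show that $N\le\nu$, with equality on stars.

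There are eleven graphs on four vertices. The table gives the value of $N$ on each, obtained by substituting the definitions of $x_i$, $y_i$ and $t$.
\[
\begin{array}{l|l|l}
F&N(F)&\text{reason for }N(F)\le\nu(F)\\\hline
\text{empty set}&-w&w\ge0\\
\text{one edge}&0&\text{equality}\\
\text{path }\{ik,jk\}&w+y_l=v_l&\eqref{eq:a2}\\
\text{perfect matching}&w&\eqref{eq:a3}\\
\text{star }\sS_i&2w+y_j+y_k+y_l+x_i+t=\nu_i&\text{equality}\\
\text{triangle }\{ij,ik,jk\}&2w+2y_l=2v_l&\eqref{eq:superadd},\ \eqref{eq:a2}\\
\text{path }\{ij,jk,kl\}&2w+y_i+y_l=v_i+v_l&\eqref{eq:superadd},\ \eqref{eq:a2}\\
\text{four-cycle}&3w+\sum_ry_r+t=u&\eqref{eq:a3}\\
\sS_i\cup\{jk\}&\nu_i+v_l&\eqref{eq:superadd},\ \eqref{eq:a2}\\
\sS_i\cup\sS_j&\nu_i+\nu_j&\eqref{eq:superadd}\\
\sK&5w+2\sum_ry_r+\sum_rx_r+3t=\sigma-u&u\ge\sigma-D
\end{array}
\]
For the triangle and the three-edge path, \eqref{eq:superadd} is applied to two two-edge paths that share an edge. For $\sS_i\cup\{jk\}$ it is applied to $\sS_i$ and $\{ij,jk\}$. \hfill$\square$

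\section{Proof of Lemma \ref{lem:matus}}
\label{app:matus}

By averaging over the values of the conditioning variables and passing to limits, it suffices to treat four random variables $A,B,C,D$ with $Z$ empty. We use the copying method of \cite{ZY98,Matus07}. Put $\epsilon_1=I(A;B|C)$, $\epsilon_2=I(B;C|A)$ and $\epsilon=\epsilon_1+\epsilon_2$.

Let $E$ be any variable with $I(E;CD|AB)=0$. Then
\begin{align*}
I(A;B)-I(A;B|E)&=I(E;A)+I(E;B)-I(E;AB)\\
&\le I(E;AD)+I(E;BD)-I(E;ABD)\\
&=I(E;D)+I(A;B|D)-I(A;B|DE).
\end{align*}
Moreover, $I(E;D)\le I(C;D)+I(E;D|C)\le I(C;D)+I(E;AB|C)$. Combining the two bounds gives
\begin{equation}
\label{eq:copy}
\square\ge\epsilon_1-I(A;B|E)-I(E;B|C)-I(E;A|BC).
\end{equation}

Set $Q_0=C$ and $Q_1=A$. For $j\ge1$, draw $Q_{j+1}$ given $(B,Q_j)$, conditionally independently of all other variables so far. Use the law of $C$ given $(B,A)$ for odd $j$, and the law of $A$ given $(B,C)$ for even $j$. Given $B$, the sequence $(Q_j)$ is a Markov chain whose law is invariant under a shift by two. Each pair of consecutive terms, taken with $B$, is distributed as $(C,A,B)$ or as $(A,C,B)$.

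Apply \eqref{eq:copy} with $E=Q_{2r}$, $r\ge1$. The chain rule and the Markov property, used forwards and backwards, give
\begin{align*}
I(E;B|C)&\le\sum_{j=0}^{2r-1}I(Q_{j+1};B|Q_j)=r\epsilon,\\
I(A;B|E)&\le\sum_{j=1}^{2r-1}I(Q_j;B|Q_{j+1})=(r-1)\epsilon+\epsilon_1 .
\end{align*}
Let $\chi_r=I(Q_{2r};Q_1|B)$. By data processing and shift invariance, $\chi_{r+1}\le I(Q_{2r+2};Q_2|B)=I(Q_{2r};Q_0|B)$. Hence
\[
I(E;A|BC)=I(Q_{2r};Q_1|B)-I(Q_{2r};Q_0|B)\le\chi_r-\chi_{r+1}.
\]
So \eqref{eq:copy} yields $\square\ge-(2r-1)\epsilon-(\chi_r-\chi_{r+1})$. Sum over $r=1,\ldots,s$, and use $\chi_1=I(A;C|B)$ and $\chi_{s+1}\ge0$. \hfill$\square$

\section{Proof of Lemma \ref{lem:sum}}
\label{app:sum}

We measure entropy in bits. Let $M\ge3$, and let $\zeta$ have the distribution $P(y)\propto2^{-y}$ on $\{0,\ldots,M-1\}$. Note that $P(0)>1/2$. Let $\xi$ equal $1$ with probability $\pi$ and $0$ otherwise. Independence gives $\varepsilon\ge0$.

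Both $\varepsilon$ and $\delta$ vanish at $\pi=0$. They are differentiable there because $P$ has full support, and their derivatives are
\begin{align*}
\varepsilon'(0)&=\mathbb E\log_2\frac{P(\zeta)}{P(\zeta+1)}\le1,\\
\delta'(0)&=\mathbb E\log_2\frac{P(\zeta)}{P(\zeta-1)}=(M-1)P(0)-\big(1-P(0)\big)\ge\frac M2-1 .
\end{align*}
For small $\pi>0$ we therefore have $\delta>0$, $H(\xi)\le H(\zeta)$ and $\varepsilon/\delta\le3/(M-2)$. Let $M$ grow. \hfill$\square$

\end{document}
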